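\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Avoiding monochromatic giants online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\whp}{\textbf{whp}}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.}\,}{\hfill$\Box$\par\vspace{3mm}}

\begin{document}
\maketitle

\begin{abstract}
Random edges arrive one at a time on $n$ vertices, and each receives one of $r$ colors. The aim is to keep every color class free of a giant component. Offline, this is possible up to $\psi_r n$ edges, where the orientability threshold $\psi_r$ is exponentially close to $r$. Online, the best known strategy, due to Bohman, Frieze, Krivelevich, Loh and Sudakov, lasts for $(1-o(1))rn$ rounds. We prove that the online threshold is
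\[ r-(1+o(1))\sqrt{\tfrac{2}{\pi r}}\,\big(\tfrac2e\big)^r , \]
so that it agrees with the offline threshold even in the exponentially small second term. Our algorithm keeps all monochromatic components of logarithmic order. We also show that the two thresholds are different for every $r\ge2$, and that their difference is $e^{-\Theta(r)}$.
\end{abstract}

\section{Introduction}

When random edges are added to an empty graph on $n$ vertices, a component of linear order appears after about $n/2$ rounds. This theorem of Erd\H{o}s and R\'enyi has a large family of variants in which a player has some limited control over the process, and tries to move the transition. The first of them was proposed by Achlioptas, whose player keeps one edge out of each random pair. Bohman and Frieze \cite{BF} showed that such a player can delay the giant, and Spencer and Wormald \cite{SW} analyzed a wide class of strategies. A recurring question in the area is how much an \emph{online} player, who must decide at once, loses against an \emph{offline} player, who sees the whole input in advance.

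Bohman, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS} introduced a Ramsey version of the game. Here no edge may be discarded. Each must be given one of $r\ge2$ colors, and the player wants all monochromatic components to have order $o(n)$ \whp.\footnote{An event holds \whp\ if its probability tends to 1 as $n\to\infty$. The number of colors is always fixed in this limit.} They, and independently Sp\"ohel, Steger and Thomas \cite{SST}, solved the offline problem. The threshold is at $\psi_r n$ edges, where $\psi_r$ is the threshold for having an orientation with all in-degrees at most $r$, found by Cain, Sanders and Wormald \cite{CSW} and by Fernholz and Ramachandran \cite{FR}. For large $r$, the difference $r-\psi_r$ is $(2/e+o(1))^r$. Further offline results appear in \cite{AB,K}.

Much less is known online. Let $\phi_r$ be the supremum of all $t$ such that some online algorithm \whp\ colors $tn$ independent random edges with all monochromatic components of order $o(n)$. Coloring at random gives $\phi_r\ge r/2$. It was shown in \cite{BFKLS} that $\phi_r=(1-o(1))r$, by orienting the edges online, and that $\phi_2\ge1.06$. To our knowledge these bounds have not been improved, and it was not known whether $\phi_r<\psi_r$ for any $r$.

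Online orientation itself cannot come close to $\psi_r$. After $(r-1+\epsilon)n$ rounds, any orientation with in-degrees at most $r$ has $\epsilon n$ full vertices, and an edge soon arrives between two of them. One might therefore expect the online player to lose at least a constant. Our main theorem shows that the loss is far smaller. Let
\[ \delta_r \ =\ \E{(r-\Po(2r))_+}\ =\ (1+o(1))\sqrt{\frac{2}{\pi r}}\left(\frac2e\right)^r , \]
where $\Po(\mu)$ is a Poisson variable with mean $\mu$. The asymptotic follows from Stirling's formula and $\pr{\Po(2r)=r-i}\sim2^{-i}\pr{\Po(2r)=r}$. This quantity measures a simple obstruction: a vertex of degree $d<r$ is isolated in at least $r-d$ colors, however the edges are colored.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all sufficiently large $r$. A randomized polynomial-time online algorithm can $r$-color $\big(r-(1+e^{-cr})\delta_r\big)n$ random edges so that \whp\ every monochromatic component has order $O(\log n)$. Moreover,
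\[ r-(1+e^{-cr})\,\delta_r\ \le\ \phi_r\ \le\ \psi_r\ \le\ r-\delta_r . \]
\end{theorem}

Thus the cost of playing online is exponentially small even in comparison with $r-\psi_r$. On the other hand, it never vanishes.

\begin{theorem}\label{thm:gap}
There is a constant $C$ such that for every $r\ge2$, every online algorithm \whp\ creates a monochromatic component of order $\Omega(n)$ within $(\psi_r-e^{-Cr})n$ rounds.
\end{theorem}

Together, the two theorems give $\psi_r-\phi_r=e^{-\Theta(r)}$.

\vspace{3mm}

Our algorithm does not use orientations. Almost every edge merges two monochromatic components, so after $tn$ rounds the $r$ color classes have about $(r-t)n$ components in total. To last long, one must make these components large but comparable in order. We do this in epochs, each of which doubles the typical order. There are two main difficulties.

The first is that having $r$ choices only helps if the colors are not aligned with each other, while every decision creates dependence between them. For a bounded number of epochs, we make the colors imitate $r$ independent random partitions. This yields an expansion property which survives \emph{any} later merging of components, and after that a greedy rule suffices. The second difficulty is that at the required precision, we must account for an exponentially small set of components which fall behind. We show that these rarely compete for the same edges, and that the only ones left in significant numbers are the isolated vertices counted by $\delta_r$.

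Several ingredients have precedents. Iterating a theorem of \cite{SW} to bound the largest component is taken from \cite{BFKLS}. Priority for vertices which lack colors was used for packing Hamilton cycles online in \cite{Briggs}. Choosing colors with probabilities whose sum is concentrated near 1 is in the spirit of work on online matching and edge coloring \cite{CW,BSVW}. The role of low degrees in offline orientability and arboricity is well known; see \cite{DM,GPS}.

The next section collects probabilistic tools. Section \ref{sec:alg} describes the algorithm, Section \ref{sec:epochs} shows that it completes all of its epochs, and Section \ref{sec:count} shows that this takes the claimed number of rounds. The upper bounds are proved in Section \ref{sec:upper}, and we end with some open questions.

Logarithms are natural, and we ignore rounding where it is harmless. In the proofs, $o(1)$ refers to $n\to\infty$. Until Section \ref{sec:upper}, $r$ is a large constant, and $\zeta$ denotes a quantity which is at most $e^{-\sigma r}$ for some $\sigma>0$ independent of $r$, $n$ and the time. Its value may change at each occurrence, so for example $r\zeta=\zeta$.

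\section{Preliminaries}

It is convenient to let each round bring a uniformly random ordered pair $(u,v)\in V\times V$, where $|V|=n$, and to color every pair, including loops and repetitions. An algorithm for this model gives one for the usual model: orient each edge at random, insert an occasional dummy loop, and keep only the first color of a repeated edge. Round $i$ takes place at \emph{time} $t=i/n$, and we put $\tau=r-t$. Let $G$ be the multigraph formed by the first $rn$ pairs, and let $d(v)$ be the current degree of $v$, not counting loops. We use without comment that the empirical distribution of bounded-radius neighborhoods converges in probability to that of a Poisson branching process. In particular, the degrees at time $t$ are asymptotically $\Po(2t)$.

\subsection{Probabilistic tools}

The \emph{drift} of a random quantity $X$ is $n$ times its expected change in the next round, given the past. The following consequence of the Hoeffding--Azuma inequality (see \cite{AS}) lets us integrate drift bounds as if they were differential inequalities.

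\begin{fact}\label{fact:drift}
Suppose that $X$ changes by $O(\log^2n/n)$ in each of $O(n)$ rounds. Then \whp, over every time interval, the change in $X$ equals the integral of its drift up to a uniform error of $o(1)$.
\end{fact}

The next fact follows by applying the hypergeometric tail bound $r$ times.

\begin{fact}\label{fact:venn}
Fix $B\subset V$, and let $A_1,\dots,A_r$ be independent uniformly random subsets of $V$, with $|A_c|=\alpha_cn$. With probability $1-o(n^{-2})$, for every $I\subset[r]$, the number of $v\in B$ with $\{c:v\in A_c\}=I$ is $|B|\prod_{c\in I}\alpha_c\prod_{c\notin I}(1-\alpha_c)+o(n)$.
\end{fact}

The \emph{susceptibility} of a graph is the average, over its vertices $v$, of the order of the component containing $v$. A graph has a \emph{$K,\sigma$ tail} if for every $s$, at most $Ke^{-\sigma s}n$ vertices lie in components of order at least $s$. This implies that all components have order $O(\log n)$. We need Theorem 3.1 of Spencer and Wormald \cite{SW}, in the form given in \cite[Fact 2.5]{BFKLS}.

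\begin{fact}\label{fact:SW}
For all $\Lambda,K,\sigma>0$ there are $K',\sigma'>0$ such that if a graph has a $K,\sigma$ tail and susceptibility at most $\Lambda$, then after adding $n/(4\Lambda)$ independent random edges it \whp\ has a $K',\sigma'$ tail.
\end{fact}

\subsection{Properties of the uncolored graph}

Call a vertex \emph{low} at time $t$ if its degree at that time is less than $r$.

\begin{lemma}\label{lem:G}
Fix $0<\gamma\le1$. The following hold \whp.
\begin{description}
\item[(i)] Every set of $\beta n$ vertices spans at most $10\max\{r\beta^2,\beta\log r\}\,n$ edges of $G$.
\item[(ii)] Every set $U$ with $|U|\le r^{-6/\gamma}n$ spans at most $(1+\gamma)|U|$ edges of $G$.
\item[(iii)] $G$ has $o(n)$ cycles of length at most $10$, counting double edges as cycles.
\item[(iv)] For all $0.7r\le t\le r$, at most $3\cdot2^re^{-t}n$ vertices are low, and at most $\zeta2^re^{-t}n$ low vertices are within distance $20$ in $G$ of another low vertex.
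\end{description}
\end{lemma}

\begin{pf}
The probability that some set of $s=\beta n$ vertices spans at least $m$ edges is at most
\[ \binom ns\binom{rn}m\beta^{2m}\ \le\ \left(\frac e\beta\right)^s\left(\frac{er\beta s}{m}\right)^m . \]
In (i), this is at most $(er^{-6})^s$ when $\beta\ge r^{-4}$, and at most $(e\beta^2)^s$ otherwise. In (ii), it is at most $(e^3r^2\beta^\gamma)^s\le\beta^{\gamma s/2}$. In each case the sum over $s$ is $o(1)$. Part (iii) follows from Markov's inequality.

For (iv), note that $\pr{\Po(2t)<r}\le2^r\,\E{2^{-\Po(2t)}}=2^re^{-t}$. The expected number of paths of length at most $20$ with two low ends is at most $21(2r)^{20}(2^re^{-t})^2n$. Since $\log2<0.7$, we have $2^re^{-t}=\zeta$. Both properties in (iv) are local, so the counts are concentrated at integer times $t$. The set of low vertices only shrinks, so passing to other times costs a factor of at most $e$.
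\end{pf}

\section{The algorithm}\label{sec:alg}

Let $x_c(v)$ be the order of the component of color $c$ containing $v$, and let $S_c=\frac1n\sum_vx_c(v)$ be the susceptibility of color $c$. Let $p(v)$ be the number of colors in which $v$ is not isolated. Let $Q(v)$ be the $\lceil2r/3\rceil$-th smallest of $x_1(v),\dots,x_r(v)$. Finally, put
\[ M(y)=\frac1n\big|\{(v,c):x_c(v)<y\}\big|,\qquad T(y)=\frac1{rn}\big|\{(v,c):x_c(v)>y\}\big| . \]
Note that $M(y)$ never increases with time.

Set $\omega=10^{-6}$ and $\eta=\omega^{18}$. Choose a sufficiently large integer $k$, and then constants $\omega_k,\omega_{k-1},\dots,\omega_0$ in this order, each sufficiently small in terms of everything chosen before. Put $\omega_j=\omega$ for $j>k$. None of these constants depends on $r$.

\subsection{The rules}

The \emph{opening} lasts until time $t_0=\omega_0r$. If both endpoints of the new edge have degree at most $r/3$, it gets a uniformly random color among those absent at both. Otherwise it gets a uniformly random color.

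The opening is followed by \emph{epochs} $j=1,\dots,2r$. During epoch $j$ we write $L=2^j$, and during the opening $L=2$. A vertex $v$ is \emph{active} in color $c$ if $x_c(v)<L$, and $a_c$ is the fraction of such vertices. Each epoch consists of a \emph{building phase} and then a \emph{cleaning phase}. For $j\le k$, the building phase has duration $(1-\omega_j^3)r/L$. For $j>k$, it lasts until $a_c\le\omega^3$ for all $c$. The cleaning phase always has duration $\omega_jr/L$.

A vertex is \emph{needy} if $p(v)<1.5t$ during the first epoch, or if $p(v)<r$ during a later one. The pair $(u,v)$ is colored by the first rule below which applies. Ties are broken in a fixed order.

\begin{description}
\item[R1.] If an endpoint is needy, use a color in which it is isolated.
\item[R2.] (Building.) If an endpoint lies in a monochromatic component of order less than $L/2$, use the color of the smallest such component.
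\item[R3.] (Building, $j\le k$.) If the guide described below suggests a color, use it.
\item[R4.] (Building, $j>k$.) If $u$ and $v$ are both active in some color, use it.
\item[R5.] (Cleaning.) If $L/2\le x_c(u)<L$ for some $c$, take the least such $c$, and use it provided that $L/2\le x_c(v)\le12L$.
\item[R6.] Use a uniformly random color $c$ among those with $x_c(u)\le Q(u)$ and $x_c(v)\le Q(v)$. There are at least $r/3$ such colors.
\end{description}

Call a vertex \emph{urgent} if it is needy or lies in a monochromatic component of order less than $L/2$, and let $\nu$ be the fraction of urgent vertices. From the second epoch on, $\nu\le M(L/2)$.

The algorithm \emph{aborts} if some $S_c$ exceeds $3L$, or if $t$ reaches $r$. Until we have shown that this does not happen, \emph{all statements are understood to hold \whp, up to the moment of abortion}. Cut time into a bounded number of intervals of length $1/(4\Lambda)$, where $\Lambda=3\cdot4^r$. In each interval, a color class gains a subset of the new random edges. Repeated use of Fact \ref{fact:SW} therefore shows that all monochromatic components have order $O(\log n)$. Consequently Fact \ref{fact:drift} applies to all the quantities we track, and only $o(n)$ edges fail to merge two components. Since color $c$ has at least $n/S_c$ components by the Cauchy--Schwarz inequality, we obtain
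\begin{equation}\label{eq:count}
\tau+o(1)\ =\ \frac1n\,\#\{\text{monochromatic components}\}\ \ge\ \sum_c\frac1{S_c}.
\end{equation}
In particular, the algorithm does not abort by reaching time $r$.

\subsection{The guide}

The \emph{guide} is an auxiliary process, which runs during the first $k$ building phases. It keeps a partition of $V$ into \emph{blocks} for each color, starting from singletons. In epoch $j$, let $A_c$ be the union of the blocks of color $c$ and order exactly $L/2$, let $\alpha_c=|A_c|/n$, and put $\lambda=\omega_{j-1}$. In each round, the guide does nothing with probability $\lambda$. Otherwise it picks a uniform color $c$ and a uniform pair in $A_c\times A_c$, and merges the blocks containing the two vertices. (We will see that \whp\ no $A_c$ becomes empty.)

We couple the guide with the input as follows. Define
\[ w_c(u,v)=\frac{1-\lambda}{r\alpha_c^2}\,\mathbf 1[u,v\in A_c],\qquad w=\sum_cw_c . \]
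When $(u,v)$ arrives, the guide \emph{suggests} color $c$ with probability $w_c/\max\{1,w\}$, and in that case its own move is $(c,u,v)$. The probability of making a given move in this way is at most $w_c(u,v)/n^2$, which is the probability prescribed for that move. If there is no suggestion, the guide draws its move from the remaining probability mass, normalized. Thus, given the whole past, each move has exactly the prescribed law. This can be implemented in polynomial time.

It follows that the guide is independent of the opening, and that its law is invariant under relabeling $V$ separately in each color. So at any given round, \emph{conditioned on the block orders, the $r$ partitions are independent and uniformly random}.

A merge of the guide is \emph{skipped} unless it came with a suggestion which the algorithm followed. A block is \emph{intact} if none of the merges that formed it was skipped. An intact block is connected in its color.

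\begin{lemma}\label{lem:guide}
Consider the building phase of an epoch $j\le k$.
\begin{description}
\item[(i)] Throughout, $\alpha_c\ge\omega_j^3/2$. At the end, blocks of order $L$ cover at least $(1-2\omega_j^3)n$ vertices in each color.
\item[(ii)] Throughout, all but $\zeta n^2$ pairs satisfy $1-2\lambda\le w\le1$.
\item[(iii)] In each round, the probability of a skipped merge is at most $2\nu+\zeta$.
\end{description}
\end{lemma}

\begin{pf}
Each merge removes $L$ vertices from some $A_c$. So $\alpha_c$ decreases at rate $(1-\lambda)L/r$, and the total decrease is $(1-\lambda)(1-\omega_j^3)+o(1)$. This is also the fraction covered by blocks of order $L$ at the end. By induction, $\alpha_c$ starts above $1-\omega_{j-1}$, and (i) follows.

By Fact \ref{fact:venn}, for a random pair, $w$ is asymptotically a sum of $r$ independent terms, each at most $4/(r\omega_j^6)$, with total mean $1-\lambda$. Hoeffding's inequality gives (ii). Finally, a move without a suggestion has probability $\E{(w-1)_+}=\zeta$, and a suggestion is overruled only if an endpoint is urgent.
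\end{pf}

\subsection{Growth of the susceptibility}

Merging components of orders $x$ and $x'$ in color $c$ raises $S_c$ by $2xx'/n$. We now bound the effect of the rules other than R3 and R4. Probabilities and expectations involving $Q$ refer to uniformly random vertices in the current colored graph.

\begin{lemma}\label{lem:growth}
The following hold for every color $c$.
\begin{description}
\item[(i)] R1 and R2 contribute at most $6\nu L^2$ to the drift of $S_c$.
\item[(ii)] If R6 is applied to each pair with probability at most $f(u,v)$, then it contributes at most $\frac6r\E{Q(u)Q(v)f(u,v)}$. Also $\E Q\le9L$, so the contribution never exceeds $486L^2/r$.
\item[(iii)] If $\pr{Q>y}\le7\gamma T(y)$ for all $y\ge y_0$, then every set $F$ of pairs satisfies $\E{Q(u)Q(v)\mathbf 1_F}\le y_0^2\,\pr F+378\gamma L^2$.
\item[(iv)] If $a_c\le3\omega_j^3$ at the start of a cleaning phase and $\nu=\zeta$ throughout it, then the phase raises $S_c$ by at most $500\omega_jL$.
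\end{description}
\end{lemma}

\begin{pf}
In (i), one endpoint is urgent and lies in a component of order at most $L/2$. The other is independent of it, so the contribution is at most $2\nu LS_c$.

In (ii), color $c$ is chosen with probability at most $3/r$. More than $r/3$ colors have $x_c(v)\ge Q(v)$, so $Q(v)\le\frac3r\sum_cx_c(v)$, and $\E Q\le9L$.

For (iii), integrating the tail bound gives $\E{Q\mathbf 1_{Q>y_0}}\le7\gamma\cdot3L$. Hence the pairs with $\max\{Q(u),Q(v)\}>y_0$ contribute at most $2\cdot21\gamma L\cdot9L$.

For (iv), R5 attaches an active component to one of order between $L/2$ and $12L$, after which it is no longer active. So R5 adds at most $24La_c$ in total. By (i) and (ii), the other rules add at most $(486\omega_j+\zeta)L$.
\end{pf}

The hypothesis of (iii) says that large components of different colors seldom overlap. In the far tail, this holds for every coloring of $G$.

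\begin{lemma}\label{lem:heavy}
Fix $0<\gamma\le1$. If $y\ge1/\gamma$ and $T(y)\le r^{-1-6/\gamma}$, then $\pr{Q>y}\le7\gamma T(y)$.
\end{lemma}

\begin{pf}
Let $U$ be the union of the monochromatic components of order more than $y$, and let $m=rT(y)n$ be the sum of their orders. Their spanning trees have at least $(1-\gamma)m$ edges, so Lemma \ref{lem:G}(ii) gives $|U|\ge(1-2\gamma)m$. Each vertex of $H=\{v:Q(v)>y\}$ lies in more than $r/3$ of these components. Hence $(r/3-1)|H|\le m-|U|\le2\gamma m$.
\end{pf}

\section{Doubling the components}\label{sec:epochs}

This section proves the following statement, by induction on the epoch.

\begin{proposition}\label{prop:epochs}
There is $\xi=e^{-\Omega(r)}$ such that \whp\ the algorithm does not abort, and every epoch $j$ has the following properties.
\begin{description}
\item[(i)] Throughout, $S_c\le1.02L$ if $j\le k$, and $S_c\le2.02L$ if $j>k$.
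\item[(ii)] Throughout, $\nu=\zeta$.
\item[(iii)] At the end, $M(L)\le j\xi$ and $M(2)\le\xi^2$.
\end{description}
\end{proposition}

Since $S_c$ changes by $o(1)$ in each round, (i) rules out abortion. For $j\ge2$, part (ii) follows from part (iii) for the previous epoch.

\subsection{Isolated vertices}

In the opening, a vertex can acquire $p(v)<d(v)$ only through an edge which meets a vertex of degree more than $r/3$. The degrees at time $t_0$ are asymptotically $\Po(2\omega_0r)$, and $\omega_0$ is small. So at time $t_0$,
\begin{equation}\label{eq:opening}
|\{v:p(v)<d(v)\}|\le e^{-r}n,
\end{equation}
and all but $\zeta n$ vertices satisfy $1.9t_0\le p(v)\le2.1t_0$.

\begin{lemma}\label{lem:first}
In the first epoch, $\nu=\zeta$ throughout, and $\zeta n$ merges are skipped. At its end, $M(2)=\zeta$.
\end{lemma}

\begin{pf}
Let $\Gamma_0(v)$ be the set of colors present at $v$ at time $t_0$. Let $\Gamma_1(v)$ be the set of colors in which its block currently has order 2. Let $s(v)$ count the skipped merges involving $v$, and let $\bar s$ be the average of $s(v)$. Then
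\[ p(v)\ \ge\ |\Gamma_0(v)\cup\Gamma_1(v)|-s(v). \]
Apply Fact \ref{fact:venn} to each set of vertices with a given $\Gamma_0$. It shows that for a random vertex, the colors asymptotically belong to $\Gamma_1$ independently of each other and of $\Gamma_0$, each with probability $2(1-\omega_0)(t-t_0)/r$. If $1.9t_0\le|\Gamma_0|\le2.1t_0$, then $|\Gamma_0\cup\Gamma_1|$ has mean at least $1.9t$. By Hoeffding's inequality, it is at least $1.7t$ for all but $\zeta n$ vertices. Any other needy vertex has $s(v)\ge0.2t$, so $\nu\le\zeta+5\bar s/t_0$.

By Lemma \ref{lem:guide}(iii), the drift of $\bar s$ is at most $4\nu+\zeta\le20\bar s/t_0+\zeta$. The building phase has duration at most $r/2$, so Gr\"onwall's inequality gives $\bar s\le\zeta re^{10/\omega_0}=\zeta$. Hence $\nu=\zeta$ in this phase.

At the end of the building phase, Lemma \ref{lem:guide}(i) and the same argument show that all but $\zeta n$ vertices have $p(v)\ge(1-4\omega_1^3)r$. Call these vertices good. They are never needy in the cleaning phase, because $t\le0.51r$ there, so $\nu=\zeta$ still holds. Suppose that a good vertex $u$ with $p(u)<r$ is the first endpoint of the new edge. By Markov's inequality and $S_c\le3L$, it gains a color through R5 with probability at least $\frac34-\nu-o(1)\ge\frac12$. Therefore $X=\frac1n\sum2^{r-p(u)}$, summed over these vertices, has drift at most $-X/4$. At the end of the phase, $X\le2^{4\omega_1^3r}e^{-\omega_1r/8}+o(1)=\zeta$. Hence $M(2)=\zeta$.
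\end{pf}

We now fix $\xi=e^{-\Omega(r)}$ so that this bound on $M(2)$ is at most $\xi^2$, and $\xi\ge e^{-\omega_1r/100}$.

\subsection{Cleaning phases}

\begin{lemma}\label{lem:clean}
Let $j\ge2$. If $a_c\le3\omega_j^3$ for all $c$ at the start of the cleaning phase, then $M(L)\le j\xi$ at its end.
\end{lemma}

\begin{pf}
Let $m$ be the current value of $M(L)$, minus the value of $M(L/2)$ at the start of the phase. It never increases, it starts at most $3\omega_j^3r$, and by induction it is enough to show that it falls to $\xi$. Suppose that $m>\xi$.

Let $U$ be the union of the monochromatic components with order in $[L/2,L)$, and put $\beta=|U|/n$. The orders of these components are at least 2, and sum to at least $mn$. Thus $\beta\ge m/r$, and $U$ spans at least $mn/2$ edges. Parts (i) and (ii) of Lemma \ref{lem:G}, the latter with $\gamma=1$, give
\[ \beta\ \ge\ \min\left\{\sqrt{\frac m{20r}},\ \frac m{20\log r}\right\},\qquad\text{and}\qquad\beta\ \ge\ \frac m4\quad\text{if }m\le r^{-6}. \]
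At most $\xi^2n\le\beta n/2$ vertices are needy. If $u\in U$ is not needy, then with probability at least $\frac34-\nu-o(1)\ge\frac12$ over $v$, rule R5 merges two components, and $m$ drops by at least $L/(2n)$. So the drift of $m$ is at most $-L\beta/8$.

Consequently, the time for $m$ to fall from $\mu$ to $\mu/2$ is at most $(26\sqrt{r\mu}+160\log r)/L$, and it is at most $33/L$ when $\mu\le r^{-6}$. Summing over dyadic $\mu$, we see that $m$ reaches $\xi$ within time
\[ \frac1L\Big(160\,\omega_j^{3/2}r+O(\log^2r)+50\log(1/\xi)\Big)\ <\ \frac{\omega_jr}L . \]
This is less than the duration of the phase.
\end{pf}

\subsection{Guided epochs}

\begin{pf}[Proof of Proposition \ref{prop:epochs} for $j\le k$]
We know that $\nu=\zeta$, from Lemma \ref{lem:first} or by induction. By Lemma \ref{lem:guide}(iii), only $\zeta n$ merges are skipped, so only $\zeta n$ vertices lie in blocks which are not intact. By Lemma \ref{lem:guide}(i), we then have $a_c\le3\omega_j^3$ at the end of the building phase. Lemmas \ref{lem:first} and \ref{lem:clean} give (iii).

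For (i), let $z_c(v)$ count the vertices in the component of $v$ in color $c$ which are outside its block, and let $Z_c$ be the average of $z_c(v)$. Blocks have order at most $L$, so $S_c\le L+Z_c$. In any round, $Z_c$ grows by no more than $S_c$ does. We claim that
\begin{equation}\label{eq:Z}
Z_c\le600\,\omega_jL\quad\text{throughout epoch }j,
\end{equation}
which implies (i).

In the opening, each color is used with probability at most $3/r$, so $Z_c\le6\cdot6^2\omega_0+o(1)$ at its end. Hence, by induction, $Z_c\le300\lambda L$ at the start of epoch $j$, where $\lambda=\omega_{j-1}$.

Consider the building phase. When R3 gives $(u,v)$ color $c$, the blocks of $u$ and $v$ are merged too. A newly connected pair of vertices therefore counts towards $Z_c$ only if one of them is outside these blocks. So $nZ_c$ grows by at most $2z_c(u)x_c(v)+2x_c(u)z_c(v)$. Since $w_c\le4/(r\omega_j^6)$, rule R3 contributes at most $48LZ_c/(r\omega_j^6)$ to the drift.

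By Lemma \ref{lem:guide}(ii), R6 is applied with probability at most $2\lambda+\mathbf 1_F$, where $\pr F=\zeta$. Take $\gamma=\lambda$ and $y_0=3Lr^{1+6/\lambda}$. As $T(y)\le3L/y$, Lemma \ref{lem:heavy} verifies the hypothesis of Lemma \ref{lem:growth}(iii). Also $y_0^2\zeta=\zeta$. So R1, R2 and R6 together contribute $O(\lambda L^2/r)$.

The phase has duration at most $r/L$, so Gr\"onwall's inequality gives $Z_c=O(\lambda L)\,e^{48/\omega_j^6}$. This is at most $\omega_j$, by the choice of $\omega_{j-1}$. Lemma \ref{lem:growth}(iv) handles the cleaning phase, and \eqref{eq:Z} follows.
\end{pf}

\subsection{Expansion}

The purpose of the guided epochs was to establish the next lemma. It does not depend on how edges are colored after epoch $k$.

\begin{lemma}\label{lem:mix}
At all times after epoch $k$, the following holds. Let $H$ be any set of $hn$ vertices, and for each $c$ let $B_c$ be any union of components of color $c$. Then
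\begin{align}
\sum_c|H\cap B_c|\ &\le\ (h+\eta)\sum_c|B_c|+\eta r|H|+\zeta n,\label{eq:upper}\\
\sum_c|H\cap B_c|\ &\ge\ h\sum_c|B_c|-3\eta rn.\label{eq:lower}
\end{align}
\end{lemma}

\begin{pf}
Inequality \eqref{eq:lower} follows by applying \eqref{eq:upper} to $V\setminus H$. For \eqref{eq:upper}, let $\sigma=\eta^2/(200\cdot4^k)$. We may assume that $h\ge e^{-\sigma r}$, as otherwise the left side is $\zeta n$.

Consider the final blocks of the guide. Call a block \emph{full} if it has order $2^k$, and \emph{dense} if it is full and contains more than $(h+\eta)2^k$ vertices of $H$. An intact block of color $c$ which meets $B_c$ is contained in $B_c$. So the blocks which are intact, full and not dense contribute at most $(h+\eta)\sum|B_c|$.

The blocks which are not intact contribute $\zeta n$. By Lemma \ref{lem:guide}(i), Fact \ref{fact:venn} and Hoeffding's inequality, all but $\zeta n$ vertices lie in at most $\eta r/2$ blocks which are not full. Such blocks therefore contribute at most $\eta r|H|/2+\zeta n$.

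It remains to bound the number $D$ of pairs $(v,c)$ such that $v\in H$ and its block in color $c$ is dense. Fix $H$, and condition on the block orders. Relative to each partition, $H$ is placed uniformly at random, and the $r$ placements are independent. Given that $v\in H$ lies in a full block, the number of other vertices of $H$ in it is hypergeometric, with mean at most $h2^k$ and variance at most $2^k$. Since $k$ is large, Chebyshev's inequality gives $\E D\le\eta r|H|/4$. Expose the $r|H|$ positions one at a time. Moving one of them changes $D$ by at most $2\cdot2^k$, so by the Hoeffding--Azuma inequality,
\[ \pr{D>\eta r|H|/2}\ \le\ \exp\left\{-\frac{\eta^2r|H|}{128\cdot4^k}\right\}. \]
There are at most $e^{(1+\sigma r)|H|}$ sets of size $|H|$, and a union bound completes the proof.
\end{pf}

\begin{corollary}\label{cor:mix}
The following hold in every epoch $j>k$.
\begin{description}
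\item[(i)] If $\sum_ca_c\ge\omega^7r$, then at most $36\omega^4n^2$ pairs have no color in which both endpoints are active.
\item[(ii)] For all $y\ge10L/\omega$, we have $\pr{Q>y}\le7\omega T(y)$.
\end{description}
\end{corollary}

\begin{pf}
(i) Put $q=\omega^7$ and $\Gamma=\{c:a_c\ge q/2\}$, so that $\sum_{c\in\Gamma}a_c\ge qr/2$. Let $H$ be the set of vertices which are active in fewer than $qr/4$ colors of $\Gamma$. Apply \eqref{eq:lower}, where $B_c$ is the set of active vertices for $c\in\Gamma$, and is empty otherwise. This gives $hq/4\ge hq/2-3\eta$, so $h\le12\eta/q$.

Now fix $u\notin H$, and use only the colors of $\Gamma$ in which $u$ is active. If $h'n$ vertices are inactive in all of them, then \eqref{eq:lower} gives $0\ge h'q^2/8-3\eta$. Altogether, the fraction of bad pairs is at most $36\eta/q^2=36\omega^4$.

(ii) By Lemma \ref{lem:heavy}, we may assume that $T(y)>r^{-1-6/\omega}$. Let $H=\{v:Q(v)>y\}$ and $B_c=\{v:x_c(v)>y\}$. Each vertex of $H$ lies in more than $r/3$ of the $B_c$, so $h\le3T(y)\le9L/y\le0.9\omega$. Now \eqref{eq:upper} yields $h/3\le\omega T(y)+\eta h+\zeta$. Thus $h\le4\omega T(y)+\zeta\le7\omega T(y)$.
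\end{pf}

\subsection{Greedy epochs}

\begin{pf}[Proof of Proposition \ref{prop:epochs} for $j>k$]
By induction $\nu=\zeta$. We first bound the duration of the building phase. When R4 is used, neither endpoint is urgent, so both components have order in $[L/2,L)$. If they are distinct, then $a=\sum_ca_c$ drops by at least $L/n$.

While $a\ge\omega^7r$, Corollary \ref{cor:mix}(i) shows that this happens with probability at least $1/2$. So this first part of the phase has duration at most $2r/L+o(1)$. In the rest of the phase, some $a_c$ exceeds $\omega^3$, so the probability is still at least $\omega^6/2$. This second part has duration at most $2\omega r/L+o(1)$. Lemma \ref{lem:clean} now gives (iii).

For (i), put $Y_c=\frac1n\sum_v(x_c(v)-2L)_+$, so that $S_c\le2L+Y_c$. We claim that $Y_c\le L/50$ throughout the epoch. At its start $Y_c\le L/100$, because $L$ has just doubled; here we use \eqref{eq:Z} if $j=k+1$, and induction otherwise. Rule R4 creates components of order less than $2L$, so it does not change $Y_c$. Any other move raises $Y_c$ by no more than it raises $S_c$.

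By Lemma \ref{lem:growth} and Corollary \ref{cor:mix}, in the first part of the building phase R6 contributes at most
\[ \frac6r\left(\Big(\frac{10L}\omega\Big)^2\cdot36\omega^4+378\omega L^2\right)\ \le\ \frac{2300\,\omega L^2}r \]
to the drift, and hence at most $4600\omega L$ in total. In the second part it adds at most $972\omega L$. Rules R1 and R2 add $\zeta L$ during the building phase, and the cleaning phase adds at most $500\omega L$. The sum, including the $o(1)$ errors, is less than $L/100$. This proves the claim.
\end{pf}

\section{The remaining components}\label{sec:count}

By \eqref{eq:count}, the time at which the algorithm stops is determined by the number of components it leaves. Proposition \ref{prop:epochs} shows that almost all vertices lie in large components. We need much finer information about the others, since a few small components could dominate the count.

\subsection{Wasted edges}

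Call a vertex \emph{spoiled} if $p(v)<\min\{r,d(v)\}$. Such a vertex lacks a color, although it has received some color twice.

\begin{lemma}\label{lem:spoiled}
At every time $t\ge t_0$, at most $\zeta2^re^{-t}n$ vertices are spoiled.
\end{lemma}

\begin{pf}
Give $v$ the weight $e^t2^{-p(v)}$, and let $n\Phi$ be the total weight of the spoiled vertices. It suffices to prove that $\Phi=\zeta$. This holds at time $t_0$, by \eqref{eq:opening}.

A vertex with $p(v)<r$ which is not needy exists only in the first epoch. Its weight is at most $e^t2^{-1.5t}\le e^{-0.03t_0}=\zeta$. So these vertices contribute $\zeta$ to the drift of $\Phi$, including those which are just becoming spoiled.

A needy vertex gains a color from each edge whose other endpoint is not needy. Its weight is therefore halved at rate at least $2(1-\nu)$, while it grows at rate 1 through the factor $e^t$. The needy vertices which are already spoiled thus contribute at most $\nu\Phi$.

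Finally, a needy vertex which is not spoiled has $p(v)=d(v)$, and becomes spoiled at rate at most $2\nu$. The total weight of these vertices is at most $\sum_ve^t2^{-d(v)}=(1+o(1))n$.

Altogether, the drift of $\Phi$ is at most $\nu\Phi+3\nu+\zeta$. Since $\nu=\zeta$ and $t\le r$, the result follows.
\end{pf}

\subsection{Small components}

From now on, we consider only epochs $j\ge3$. In these $t\ge0.74r$, and the set of needy vertices is $W=\{v:p(v)<r\}$. Call a monochromatic component $C$ \emph{small} if $2\le|C|<L/2$. Small components compete for edges with each other and with $W$. The next lemma shows that there is room for almost all of them.

\begin{lemma}\label{lem:room}
Let $\mathcal C$ be any family of small components, with union $U$. Then
\[ |U\setminus W|\ \ge\ 0.8\sum_{C\in\mathcal C}(|C|-1)\ -\ \zeta2^re^{-t}n . \]
\end{lemma}

\begin{pf}
Every vertex of $W$ is spoiled or low. By Lemmas \ref{lem:spoiled} and \ref{lem:G}(iv), we can remove $\zeta2^re^{-t}n$ vertices from $W$ to get a set $W'$ whose vertices are at pairwise distances more than $20$ in $G$. Take a spanning tree of each $C\in\mathcal C$. These trees are edge-disjoint, and their union $F$ has vertex set $U$ and $\sum(|C|-1)$ edges.

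Consider a connected component of $F$, with $s$ vertices and $m$ edges. It contains at most $\max\{1,s/10\}$ vertices of $W'$, because the balls of radius $10$ around them are disjoint. If it is a tree, it therefore has at least $0.9(s-1)=0.9m$ vertices outside $W'$. Since $|U|\le\nu n\le r^{-60}n$, Lemma \ref{lem:G}(ii) gives $m\le1.1s$ in all cases. So if $s\ge10$, the component has at least $0.9s\ge0.8m$ vertices outside $W'$. The remaining components contain short cycles, and have $o(n)$ edges in total by Lemma \ref{lem:G}(iii). Summing over the components of $F$ finishes the proof.
\end{pf}

Rule R2 operates only in building phases, so we use a clock which stops during cleaning. Let $\theta$ be $\tau$ minus the total cleaning time still to come. The latter is at most $2\omega r/L$, while $\tau\ge r/(3L)$ by \eqref{eq:count} and Proposition \ref{prop:epochs}. Hence $0.99\tau\le\theta\le\tau$. Define
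\[ g(C)=\exp\left\{-\tfrac32(|C|-1)\theta\right\},\qquad\Psi=\frac1n\sum_{C\text{ small}}g(C). \]
Each small component has weight $g(C)\le e^{-3\theta/2}\le e^{-\tau}$.

\begin{lemma}\label{lem:psi}
At the end of the last epoch, $\Psi\le\zeta(2/e)^r$.
\end{lemma}

\begin{pf}
There are three ways in which $\Psi$ can increase.

First, when an epoch $j\ge2$ ends, the components with order in $[L/2,L)$ become small, where $L=2^j$. By \eqref{eq:count} and Proposition \ref{prop:epochs}, each of them satisfies
\[ (|C|-1)\theta\ \ge\ \begin{cases}\dfrac L4\cdot\dfrac{0.99r}{1.02L}-o(1)&\text{if }j\le k,\\[3mm]0.495L\cdot\dfrac{0.99r}{2.02L}-o(1)&\text{if }j>k.\end{cases} \]
Both bounds exceed $0.24r$. So over all epochs, these components add at most $2r^2e^{-0.36r}$. This is $\zeta(2/e)^r$, because $2/e>e^{-0.31}$.

Second, a merge can increase $\Psi$, but only if it joins two isolated vertices. Both endpoints then lie in $W$. We have $|W|=\zeta n$, and also $|W|\le4\cdot2^re^{-t}n$ by Lemmas \ref{lem:G}(iv) and \ref{lem:spoiled}. So the contribution to the drift is at most $\zeta2^re^{-t}e^{-\tau}=\zeta(2/e)^r$.

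Third, $\theta$ decreases at rate 1 in building phases. This contributes $\frac32E+o(1)$ to the drift, where $E=\frac1n\sum(|C|-1)g(C)$, summed over small $C$. We show that R2 compensates for it. Let $g(v)$ be the largest weight of a small component containing $v$, or 0 if there is none. Suppose that one endpoint of the new edge is $v\notin W$, with $g(v)>0$, and that the other is not urgent. Then R2 attaches a component of weight $g(v)$ to one of order at least $L/2$, and $\Psi$ drops by $g(v)/n$. Apply Lemma \ref{lem:room} to the family $\{C:g(C)>y\}$, and integrate over $0\le y\le e^{-\tau}$. This gives
\[ \frac1n\sum_{v\notin W}g(v)\ \ge\ 0.8E-\zeta(2/e)^r . \]
So R2 contributes at most $-1.6(1-\nu)E+\zeta(2/e)^r$ to the drift, and $1.6(1-\nu)>\frac32$.

Thus within epochs the drift of $\Psi$ is at most $\zeta(2/e)^r$, and the total time is at most $r$.
\end{pf}

\begin{pf}[Proof of the algorithmic part of Theorem \ref{thm:main}]
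We have seen that \whp\ the algorithm completes all epochs, with all monochromatic components of order $O(\log n)$. Let $t=r-\tau$ be the time at which the last epoch ends, so that $L=4^r$. Put $\delta(t)=\E{(r-\Po(2t))_+}$. We count the monochromatic components at this time.
\begin{itemize}
\item At most $2r4^{-r}n$ have order at least $L/2$.
\item At most $e^{3/2}\Psi n$ are small and satisfy $(|C|-1)\theta\le1$.
\item The other small components have order more than $1/\tau$, so there are at most $\tau M(L)n=\zeta\tau n$ of them.
\item The number of order 1 is $\sum_v(r-p(v))$. By Lemma \ref{lem:spoiled}, this is at most $\sum_v(r-d(v))_++\zeta2^re^{-t}n$, and the sum is $(\delta(t)+o(1))n$.
\end{itemize}
By \eqref{eq:count} and Lemma \ref{lem:psi},
\begin{equation}\label{eq:final}
(1-\zeta)\,\tau\ \le\ \delta(t)+\zeta(2/e)^re^\tau .
\end{equation}
Now $\delta(t)\le r2^re^{-t}=r(2/e)^re^\tau$, while $\tau\le0.26r$ and $2/e<e^{-0.3}$. So \eqref{eq:final} first shows that $\tau=\zeta$. Next, $\Po(2r)$ is the sum of $\Po(2t)$ and an independent $\Po(2\tau)$, and the latter vanishes with probability $e^{-2\tau}$. Hence $\delta(t)\le e^{2\tau}\delta_r$. As $(2/e)^r\le r\delta_r$, a second use of \eqref{eq:final} gives $\tau\le(1+\zeta)\delta_r$.
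\end{pf}

\section{Upper bounds}\label{sec:upper}

We now return to the usual model, and allow any $r\ge2$. We use Corollary 3.5 of \cite{BFKLS}.

\begin{fact}\label{fact:dense}
For all $t,\epsilon>0$ there is $\sigma>0$ such that after $tn$ rounds, \whp\ every subgraph with average degree at least $2+\epsilon$ has a component of order at least $\sigma n$.
\end{fact}

For $K\subset V$, let $e(K)$ be the number of edges inside $K$, and let $p_K(v)$ be the number of colors on those of them which meet $v$. Suppose that
\begin{equation}\label{eq:excess}
e(K)-\sum_{v\in K}p_K(v)\ =\ \Omega(n).
\end{equation}
Then inside $K$, some color has $\Omega(n)$ more edges than non-isolated vertices. By Fact \ref{fact:dense}, that color has a giant component.

\vspace{3mm}

\begin{pf}[Proof of the remaining part of Theorem \ref{thm:main}]
Clearly $\phi_r\le\psi_r$. Fix $r-\delta_r<t<r$, and take $K=V$. For every coloring, $\sum_vp_K(v)\le\sum_v\min\{r,d(v)\}\le(r-\delta_r+o(1))n$. So \eqref{eq:excess} holds, and $\psi_r\le r-\delta_r$.
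\end{pf}

For Theorem \ref{thm:gap}, we take $K$ to be the \emph{$(r+1)$-core}, the largest subgraph of minimum degree at least $r+1$. Its size was determined by Pittel, Spencer and Wormald \cite{PSW}, and its relation to $\psi_r$ is from \cite{CSW,FR}.

\begin{fact}\label{fact:core}
Let $\pi_i(\mu)=\pr{\Po(\mu)\ge i}$, and let $t_r$ be the minimum of $\mu/(2\pi_r(\mu))$ over $\mu>0$. For $t>t_r$, let $\mu$ be the larger solution of $\mu/(2\pi_r(\mu))=t$. After $tn$ rounds, \whp\ the $(r+1)$-core has $(\pi_{r+1}(\mu)+o(1))n$ vertices and $(\mu\pi_r(\mu)/2+o(1))n$ edges. Moreover $\psi_r>t_r$, and $h(t)=\mu\pi_r(\mu)/2-r\pi_{r+1}(\mu)$ vanishes at $t=\psi_r$.
\end{fact}

Differentiating $h$ and $t$ with respect to $\mu$ gives $h'(t)=\pi_r(\mu)^2\le1$. Hence at a time $\psi_r-\epsilon>t_r$, the core $K$ satisfies
\begin{equation}\label{eq:core}
e(K)\ \ge\ r|K|-(\epsilon+o(1))n .
\end{equation}
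So to avoid a giant, almost every vertex of the core must see all $r$ colors inside the core. An online player cannot arrange this, because the future decides which edges end up in the core.

\vspace{3mm}

\begin{pf}[Proof of Theorem \ref{thm:gap}]
Choose $0<\beta\le1/10$ with $(1-2\beta)\psi_r>t_r$. As $t_r/r\to1/2$ and $\psi_r/r\to1$, we may take $\beta=1/10$ for large $r$. Let $t=\psi_r-\epsilon$, where $0<\epsilon\le\beta$ will be chosen later. Since $\psi_r\ge r/2$, we have $t\ge0.45r$.

Fix a set $R$ of $\beta n$ vertices. At time $t$, the graph on $V\setminus R$ is a random graph with about $(1-\beta)t\ge(1-2\beta)\psi_r$ edges per vertex. By Fact \ref{fact:core}, its $(r+1)$-core $K'$ \whp\ has at least $\sigma n$ vertices, for some $\sigma>0$ independent of $\epsilon$. For large $r$ we may take $\sigma=0.89$.

At time $r/4$, consider the stars inside $R$ whose center has degree exactly $r+3$, and whose $r+3$ leaves all have degree at most $r$. Their number is \whp
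\[ \Big(\beta^{r+4}\,\pr{\Po(r/2)=r+3}\,\pr{\Po(r/2)<r}^{r+3}+o(1)\Big)n\ =\ e^{-O(r)}n . \]
Each meets at most $(r+4)^2$ of them, so we can select $e^{-O(r)}n$ disjoint ones. In each selected star, the algorithm has used some color on at most two edges. Mark $r+1$ leaves whose edges have other colors.

Call a star \emph{successful} if, between times $r/4$ and $t$, no edge meets its center or its two unmarked leaves, and each marked leaf gets at least $r$ new neighbors in $K'$. Condition on everything up to time $r/4$, and on the later edges inside $V\setminus R$, including their arrival times. This determines the stars, the marks and $K'$. The other edges remain independent and uniform among the pairs meeting $R$. So each star is successful with probability at least
\[ e^{-6r}\,\pr{\Po\big(2\sigma(t-r/4)\big)\ge r}^{r+1}-o(1), \]
and these events are asymptotically pairwise independent. This probability is bounded away from zero, uniformly in $\epsilon$. For large $r$ the Poisson mean exceeds $1.2r$, and the probability is $e^{-O(r)}$. By Chebyshev's inequality, \whp\ at least $an$ stars are successful, where $a=e^{-O(r)}$ is positive and independent of $\epsilon$ and of the algorithm.

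Adding the center and marked leaves of a successful star to $K'$ gives a graph of minimum degree at least $r+1$. So these vertices lie in the core $K$ of the whole graph. The unmarked leaves do not, since their degrees are at most $r$. Hence the center $v$ has $p_K(v)\le r-1$, and $\sum_{v\in K}p_K(v)\le r|K|-an$. Taking $\epsilon=\min\{a/2,\beta\}$ and using \eqref{eq:core}, we obtain \eqref{eq:excess}. Since $\epsilon\ge e^{-Cr}$ for a suitable absolute constant $C$, the proof is complete.
\end{pf}

\section{Concluding remarks}

We have shown that for many colors, vertices of degree less than $r$ account for all but an exponentially small fraction of $r-\phi_r$, just as they do offline. The difference $\psi_r-\phi_r$ is positive, and comes from rarer configurations. It would be interesting to identify the dominant ones, and to decide whether $(\psi_r-\phi_r)^{1/r}$ converges.

Our algorithm needs $r$ to be very large, and gives nothing new for two colors. There, Theorem \ref{thm:gap} shows that $\phi_2$ is strictly below $\psi_2\approx1.794$, but its value remains open. We have also not proved that the online game has a sharp threshold for each fixed $r$. For large $r$, our results confine the transition to an interval of length $e^{-cr}\delta_rn$.

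The authors of \cite{BFKLS} asked for a deterministic online strategy. As the input is random, fixing the best outcome of our coin flips for each $n$ gives one, but it is not explicit. A natural candidate is to choose the color minimizing $x_c(u)x_c(v)$. Does this rule also last for $(r-e^{-\Omega(r)})n$ rounds?

\end{document}
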